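\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bV}{\bar V}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title[Stability of shocks without the zero--mass condition]
{Nonlinear stability of viscous shock waves without the zero--mass condition for the Navier--Stokes equations with singular viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

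\begin{abstract}
We prove that viscous shock waves of the one--dimensional isentropic Navier--Stokes system are asymptotically stable, up to a time--dependent shift, under all perturbations that are small in the unweighted energy norm. The shock may have any strength, and it may end at zero specific volume, where the viscous coefficient is infinite. This removes the zero--mass condition, the singular weights and the assumptions on anti--derivatives from a theorem of Zhao, Li, Li, Liu and Mei. For their equation and localized perturbations of arbitrary mass, we show that the shift converges. Its limit is determined by an explicit self--similar wave, which is as large as the tail of the shock and gives the exact time--averaged $L^2$ decay rate of the specific volume. Without localization the shift can be unbounded. The main estimates are carried out on the fluxes in the frame of the shock.
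\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the large--time behavior of the isentropic Navier--Stokes system in Lagrangian mass coordinates,
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=(\kappa(v)u_x)_x,
\end{cases}
\qquad \kappa(v)=\frac{\mu}{v^{1+\alpha}},\qquad x\in\R,\quad t>0,
\end{equation}
with data
\begin{equation}\label{data}
(v,u)(x,0)=(v_0,u_0)(x)
\end{equation}
close to a shock wave with end states $(v_\pm,u_\pm)$. The unknowns are the specific volume $v>0$ and the velocity $u$. The constants satisfy
\[
\mu>0,\qquad \alpha\ge0,\qquad 0\le v_+<v_-.
\]
Our main interest is the singular case $v_+=0$, in which $\kappa$ is unbounded behind the shock. Put $I=[0,\infty)$ if $v_+=0$, and $I=(0,\infty)$ if $v_+>0$. The pressure is assumed to satisfy
\begin{equation}\label{p}
p\in C^3(I),\qquad p'<0<p''\quad\text{on }I.
\end{equation}
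Thus $p=(1+v)^{-\gamma}$ is allowed in both cases, and $p=v^{-\gamma}$ is allowed when $v_+>0$.

\medskip

{\bf Background of study.} For $v_+>0$, the energy method for shocks goes back to Matsumura and Nishihara \cite{MN} and Goodman \cite{Go}. It estimates anti--derivatives of the perturbation, and so requires zero mass. For weak shocks, this condition was removed with the help of diffusion waves and pointwise estimates \cite{Liu,SX,LZ}. Mascia and Zumbrun \cite{MZ} reduced the stability of strong shocks under $L^1\cap H^3$ perturbations to a spectral condition. Using the effective velocity, Vasseur and Yao \cite{VY} and He and Huang \cite{HH} proved zero--mass stability for all strengths, and the latter authors raised the question of general perturbations.

Perturbations that are only square integrable have been treated by the $a$--contraction method of Kang and Vasseur \cite{KV}, which uses a time--dependent shift. See Kang, Vasseur and Wang \cite{KVW} and, for large data, Zhang and Zhao \cite{ZZ}. These results concern weak shocks with $v_+>0$.

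Scalar shocks with a singular diffusion coefficient were studied in \cite{LLMN,XMNS}. The work closest to ours is that of Zhao, Li, Li, Liu and Mei \cite{ZLLLM}. They constructed the profile of \eqref{NS} for $v_+=0$ and $\alpha=0$. They proved its stability under zero--mass perturbations that have small anti--derivatives and are small in $H^1$ with a singular weight. Zhao and Liu \cite{ZL} obtained the corresponding zero--mass theorem for $\alpha>0$.

\medskip

{\bf Main difficulty and strategy.} The estimates of \cite{ZLLLM,ZL} keep the ratio of $v$ to the profile close to one. When $\alpha=0$, however, the excess mass is carried by a wave of height $1/t$, which is also the height of the tail of the profile at distance $t$. The ratio then does not tend to one, and the weighted norms grow. We need estimates that do not use any bound on this ratio.

We work with the two fluxes of the system in the frame of the shock. They vanish on every translate of the profile, and they are square integrable whatever the mass is. They satisfy exactly a system of the same form as the linearized anti--derivative system, so the multiplier of \cite{MN,VY,HH} applies to them. One cubic term remains. Away from $v=0$ it is a time derivative up to harmless errors. Near $v=0$ we control it by an interaction functional, in the spirit of Glimm's \cite{Gl}, supported where $v$ exceeds twice the profile. Flux variables have been used before in Evans function computations \cite{BHLZ}, and weights that are monotone along the profile go back to \cite{Go}.

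\medskip

\noindent\textbf{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$. An integral without limits is taken over $\R$ in the space variable. The letters $c,C$ stand for positive constants, and $f\asymp g$ means $cg\le f\le Cg$. We fix a primitive $K$ of $\kappa$. It is concave, and $K(0+)=-\infty$.

\medskip

{\bf Viscous shock waves.} Let the shock speed be $s=-\sigma<0$, where
\[
\sigma^2=\frac{p(v_+)-p(v_-)}{v_--v_+},\qquad u_--u_+=\sigma(v_--v_+).
\]
The profile $(V,U)(z)$, $z=x+\sigma t$, is determined up to translation by
\begin{equation}\label{ode}
\sigma\kappa(V)V'=g(V):=p(V)-p(v_+)+\sigma^2(V-v_+),\qquad U-u_+=\sigma(V-v_+),
\end{equation}
and $V(\pm\infty)=v_\pm$. For $v_+=0$ this is the vanishing--stress profile of \cite{ZLLLM,ZL}. The effective velocities are
\[
b=u-K(v)_x,\qquad b_0=u_0-K(v_0)_x,\qquad B=U-K(V)'.
\]

\medskip

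{\bf Stability of viscous shock waves.} By a \emph{solution} we mean a distributional solution of \eqref{NS}--\eqref{data}, with $v$ continuous and positive, that has the following properties for every $T>0$. The values of $v$ for $t\le T$ lie in a compact subset of $I$, and
\[
(v-V,u-U,b-B)\in L^\infty(0,T;L^2),\qquad u_x\in L^2(0,T;L^2).
\]

\begin{theorem}[Stability in the energy space]\label{thm1}
Assume \eqref{p}, and let $\alpha\ge0$ and $0\le v_+<v_-$ be arbitrary. There exist $\delta_0,C>0$ such that, if $v_0\in H^1_{\rm loc}(\R)$ is positive and
\begin{equation}\label{small}
N_0:=\|v_0-V\|+\|u_0-U\|+\|b_0-B\|\le\delta_0,
\end{equation}
then \eqref{NS}--\eqref{data} has a unique global solution. There is a shift $X\in C^1([0,\infty))$ with
\begin{equation}\label{orb}
\sup_{t\ge0}\|(v,u,b)(t)-(V,U,B)(\cdot+\sigma t-X(t))\|+|X(0)|+\|\dot X\|_{L^2(0,\infty)}\le CN_0
\end{equation}
and
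\begin{equation}\label{conv}
\|(v,u)(t)-(V,U)(\cdot+\sigma t-X(t))\|_\infty+|\dot X(t)|\to0\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

The perturbation need not be integrable. If $v_+=0$, neither $v_0/V$ nor $V/v_0$ need be bounded. To our knowledge, the theorem is new also for strong shocks with $v_+>0$.

We next describe the shift for the equation of \cite{ZLLLM}, that is, for $\alpha=0$ and $v_+=0$. Set
\[
c_0^2=-p'(0),\qquad \nu=\frac{c_0^2-\sigma^2}{\sigma}>0,\qquad \beta=1+\frac\sigma\nu,\qquad A_*=\min_{y>0}\nu(y+\sigma)y^{-\beta}e^{y/\nu}.
\]
For $A>-A_*$ and $y>0$ define
\begin{equation}\label{FA}
F_A(y)=\frac{\mu}{\nu(y+\sigma)+Ay^\beta e^{-y/\nu}},\qquad R_A(y)=F_A(y)-F_0(y),
\end{equation}
and put $R_A(y)=0$ for $y\le0$. We call the perturbation \emph{localized, with masses} $M_v,M_b$, if $v_0-V$ and $b_0-B$ have primitives $\phi_0,\psi_0$ such that
\begin{equation}\label{loc}
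\phi_0-M_v\mathbf 1_{\{x>0\}}\in L^2(\R),\qquad \psi_0-M_b\mathbf 1_{\{x>0\}}\in L^2(\R).
\end{equation}
By Hardy's inequality, this holds if $(1+|x|)(v_0-V,b_0-B)\in L^2$. No smallness is required in \eqref{loc}, and \eqref{small} is compatible with arbitrarily large masses.

\begin{theorem}[Asymptotic shift and diffusion wave]\label{thm2}
Let $\alpha=0$ and $v_+=0$, and assume \eqref{loc} in addition to the hypotheses of Theorem \ref{thm1}. There is a unique pair $(A,X_\infty)\in(-A_*,\infty)\times\R$ with
\begin{equation}\label{mass}
-\int_0^\infty(y+\sigma)R_A\dd y=M_b-\sigma M_v,\qquad v_-X_\infty=M_v-\int_0^\infty R_A\dd y.
\end{equation}
Write $(V_\infty,U_\infty)=(V,U)(x+\sigma t-X_\infty)$. Then $X(t)\to X_\infty$ and
\begin{equation}\label{fixed}
\|(v,u)(t)-(V_\infty,U_\infty)(t)\|_\infty\to0\qquad\text{as }t\to\infty.
\end{equation}
Moreover,
\begin{equation}\label{rate}
\int_1^\infty\Big\|v-V_\infty-\frac1tR_A\Big(\frac\cdot t\Big)\Big\|^2\dd t<\infty,\qquad
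\lim_{T\to\infty}\int_T^{2T}\|v-V_\infty\|^2\dd t=\|R_A\|^2\log2.
\end{equation}
If $M_b\ne\sigma M_v$, then $R_A\not\equiv0$ and
\begin{equation}\label{lower}
\liminf_{t\to\infty}t\|v-V_\infty\|_\infty>0,\qquad
\liminf_{t\to\infty}t^{-1/2}\Big\|\frac{v-V_\infty}{V_\infty}\Big\|>0.
\end{equation}
\end{theorem}

The zero--mass condition of \cite[Theorem 1.3]{ZLLLM} is $M_b=\sigma M_v$, that is, $A=0$. The data of that theorem satisfy \eqref{small} and \eqref{loc} for the translate of the profile chosen there, so \eqref{fixed} contains its convergence statement. When $A\neq0$, \eqref{rate} says that $\|v-V_\infty\|$ decays exactly like $t^{-1/2}$ in quadratic mean over dyadic time intervals. By \eqref{lower}, the weighted norm used in \cite{ZLLLM} is then unbounded. The next result shows that the shift in Theorem \ref{thm1} cannot be taken constant.

\begin{corollary}\label{cor}
Let $\alpha=0$, $v_+=0$ and $v_0=V$. For a residual set of $u_0$ in the ball $\|u_0-U\|<\delta_0$, the shift $X$ is unbounded, and the solution converges uniformly to no fixed translate of the wave.
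\end{corollary}

We do not remove the smallness condition \eqref{small}, and we do not prove an $L^\infty$ upper bound matching \eqref{lower}.

Section~\ref{sec2} collects properties of the profile and of $R_A$. Theorem \ref{thm1} is proved in Section~\ref{sec3}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section~\ref{sec4}. Solutions in the energy space are constructed in Appendix~\ref{app}.

\section{Shock profiles and diffusion waves}\label{sec2}
Adding a constant to $u$, we assume $u_\pm=\sigma v_\pm$. Put $h(v)=\sigma^2v-g(v)$. Then
\[
h'=-p'>0,\qquad h''<0,\qquad U=\sigma V,\qquad \sigma B=h(V).
\]

\begin{lemma}\label{lemV}
We have $V'<0$, and $|V'|$ is monotone near $\pm\infty$. For $z\le0$,
\[
v_--V(z)+\int_{-\infty}^z(v_--V)\le C|V'(z)|\le Ce^{cz}.
\]
If $v_+>0$, then $V-v_+\le C|V'|$ for $z\ge0$. If $v_+=0$, then for every $L\ge0$,
\begin{equation}\label{tail}
\kappa(V)|V'|\le CV\ \text{ on }\R,\qquad V^{2+\alpha}\le C_L|V'|\ \text{ for }z\ge-L,\qquad \kappa(V)\asymp1+z\ \text{ for }z\ge0.
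\end{equation}
If also $\alpha=0$, then $\mu/V(z)=\nu z+O(\log z)$ as $z\to+\infty$.
\end{lemma}
\begin{proof}
The function $g$ is strictly convex and vanishes at $v_\pm$. Hence $g<0$ on $(v_+,v_-)$ and $g'(v_+)<0<g'(v_-)$. The assertions on $V'$ follow from $\sigma\mu|V'|=V^{1+\alpha}|g(V)|$. If $v_+=0$, then
\[
\kappa(V)_z=-(1+\alpha)\frac{g(V)}{\sigma V}=(1+\alpha)\nu+O(V),
\]
and integration gives the remaining assertions.
\end{proof}

Let now $\alpha=0$ and $v_+=0$. For $y>0$ set
\[
H(y)=\mu\log\frac{F_A(y)}{F_0(y)},\qquad \Phi(y)=\int_0^yR_A(\tau)\dd\tau,\qquad \Psi(y)=-c_0^2\int_0^y\frac{R_A(\tau)}\tau\dd\tau,
\]
and extend these functions by zero to $y\le0$. They are $C^1$ because $\beta>1$.

\begin{lemma}\label{lemW}
For every $A>-A_*$,
\begin{equation}\label{wave}
-y\Phi'=\Psi'+H',\qquad -y\Psi'=c_0^2\Phi',\qquad \Psi(+\infty)=-\int_0^\infty yR_A\dd y.
\end{equation}
The map $A\mapsto-\int_0^\infty(y+\sigma)R_A\dd y$ is an increasing bijection from $(-A_*,\infty)$ onto $\R$ that vanishes at $0$. Also, $\int_0^\infty R_A\dd y\to-\infty$ as $A\to\infty$.
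\end{lemma}
\begin{proof}
Write $P=\nu(y+\sigma)$ and $E=Ay^\beta e^{-y/\nu}$. Then $R_A=-\mu E/(P(P+E))$ and $H=-\mu\log(1+E/P)$. Since $\nu\beta=\nu+\sigma$ and $\nu\sigma\beta=c_0^2$,
\[
H'=R_A\Big[P\Big(\frac\beta y-\frac1\nu\Big)-\nu\Big]=\Big(\frac{c_0^2}y-y\Big)R_A.
\]
Together with $H(0)=H(+\infty)=0$, this gives \eqref{wave}. Next,
\[
-\int_0^\infty(y+\sigma)R_A\dd y=\frac\mu\nu\int_0^\infty\frac E{P+E}\dd y
\]
is continuous and strictly increasing in $A$. By monotone convergence it tends to $+\infty$ as $A\to\infty$. It tends to $-\infty$ as $A\downarrow-A_*$, because $P+E$ then acquires a zero in $(0,\infty)$. Finally, $R_A\downarrow-F_0\notin L^1(0,\infty)$ as $A\to\infty$.
\end{proof}

\section{Nonlinear asymptotic stability}\label{sec3}
\subsection{Flux equations and the main estimates}
We use the variables $(z,t)$, $z=x+\sigma t$, and write $D=\partial_t+\sigma\partial_z$ and $\kappa=\kappa(v)$. Define
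\begin{equation}\label{flux}
m=u-\sigma v,\qquad n=h(v)-\sigma b,\qquad f=\sigma m+n=\sigma K(v)_z-g(v).
\end{equation}
System \eqref{NS} becomes $v_t=m_z$, $b_t=n_z$. Since $m=b+K(v)_z-\sigma v$, differentiation in $t$ gives
\begin{equation}\label{mn}
Dm=n_z+(\kappa m_z)_z,\qquad Dn=h'(v)m_z.
\end{equation}
Our energy is $\cE(t)=\|m(t)\|^2+\|n(t)\|^2$.

We first solve a \emph{modified system}. We keep $h$ on $[v_+/2,2v_-]$ and extend it affinely to a $C^1$ function on $\R$, with $g=\sigma^2v-h$ as before. We replace $\kappa(v)$ by $\kappa(2v_-)$ for $v\ge2v_-$. If $v_+>0$, we also replace it by $\kappa(v_+/2)$ for $v\le v_+/2$, and we allow $v$ to take any real values. The following result is proved in Appendix~\ref{app}.

\begin{proposition}[Existence]\label{propE}
Let $v_0\in H^1_{\rm loc}$, with $v_0>0$ if $v_+=0$, and let $N_0<\infty$. The modified system has a unique global solution. The pair $(m,n)$ is weakly continuous and strongly right continuous in $L^2$. For all $0\le t_1\le t_2$,
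\begin{gather}
\cE(t_2)\le e^{C(t_2-t_1)}\cE(t_1),\label{growth}\\
\frac12\|m(t_2)\|^2+\int_{t_1}^{t_2}\!\!\int\kappa m_z^2\le\frac12\|m(t_1)\|^2-\int_{t_1}^{t_2}\!\!\int nm_z.\label{men}
\end{gather}
\end{proposition}

Small fluxes force $v$ to be close to a translate of $V$. Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$. Given $X$, a bar denotes translation, as in $\bV=V(z-X)$, and we put
\[
r=v-\bV,\qquad \ell=K(v)-K(\bV),\qquad \Gamma=g(v)-g(\bV).
\]
By \eqref{ode} and \eqref{flux},
\begin{equation}\label{ell}
\sigma\ell_z=f+\Gamma.
\end{equation}

\begin{lemma}\label{lemX}
Let $\cE\le\delta^2$ on $[0,T]$, with $\delta$ small. For each $t\le T$ there is a unique $X(t)$ such that
\begin{equation}\label{orth}
\int\chi(z-X)\,r=0.
\end{equation}
The function $X$ is $C^1$, and
\begin{equation}\label{rbound}
\|r\|+\|r\|_\infty\le C\|f\|,\qquad \int|\bV'|r^2\le C\int|\bV'|f^2,\qquad |\dot X|\le C\Big|\int\chi'(z-X)\,m\Big|.
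\end{equation}
\end{lemma}
\begin{proof}
We first prove the two bounds on $r$ for any $X$ such that $r$ has a zero in $[X-1,X+1]$. We may take $X=0$. Fix $L$ large and then $\eta$ small. We argue on the maximal interval around the zero on which $|r|\le\eta$. We will obtain $|r|\le C\delta$ there, so this interval is $\R$.

On $[-L,L]$ we have $|\ell|\asymp|r|$. Hence \eqref{ell} and Gronwall's inequality give $r^2\le C\int_{-L}^Lf^2$ there. For $|z|\ge L$ consider $\Pi=\int_V^v(\tau-V)\kappa(\tau)\dd\tau\ge cr^2$. It satisfies
\[
\sigma\Pi_z=r(f+\Gamma)+\sigma V'\big(\kappa(V)r-\ell\big).
\]
For $z\ge L$ we have $r\Gamma\le-cr^2$, and the last term is nonpositive because $K$ is concave. For $z\le-L$ we have $r\Gamma\ge cr^2$, and the last term is $O(|V'|r^2)$. Thus
\[
\sigma\operatorname{sgn}(z)\Pi_z+cr^2\le Cf^2\qquad\text{for }|z|\ge L.
\]
Multiply by $1$ or by $|V'|$, which decreases with $|z|$, and integrate outward from $\pm L$. This gives the two bounds.

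Since $v-V\in L^2$, there is $z_0$ with $v(z_0)=V(0)$. By the first step, $\|v-V(\cdot-z_0)\|_\infty\le C\delta$. Therefore
\[
G(X,t)=\int\chi(z-X)v(z,t)\dd z-\int\chi V
\]
is $C\delta$--close, in $C^1(\R)$ as a function of $X$, to $\int\chi(z)[V(z+X-z_0)-V(z)]\dd z$. The latter has negative derivative and vanishes at $z_0$. So $G(\cdot,t)$ has exactly one zero $X(t)$, and $G_X\le-c$ there. By \eqref{orth}, $r$ vanishes somewhere in $[X-1,X+1]$. Finally, $G_t=-\int\chi'(z-X)m$ is continuous, and the implicit function theorem completes the proof.
\end{proof}

In particular, the modification of the system is inactive when $\cE\le\delta^2$.

Fix $v_1\in(v_+,v_-)$ with $g'(v_1)>0$. Let $\theta$ be a smooth nondecreasing function of $\bV$ that equals $0$ for $\bV\le v_1$ and $1$ for $\bV$ near $v_-$. Set
\[
(\omega,\zeta)=\big(\theta,\max\{v-2\bV,0\}\big)\quad\text{if }v_+=0,\qquad (\omega,\zeta)=(1,0)\quad\text{if }v_+>0.
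\]
The dissipation terms are
\begin{gather*}
\cD=\int\kappa m_z^2+\int|\bV'|(m^2+n^2),\qquad \cD_1=\int\omega\ell_z^2,\\
\cS_1=\int\zeta^{5+\alpha},\qquad \cS_2=\int\zeta^2\kappa v_z^2,\qquad \cS=\cS_1+\cS_2.
\end{gather*}

\begin{proposition}[A priori estimate]\label{propA}
There are $\delta,C>0$, independent of $T$, such that $\cE\le\delta^2$ on $[0,T]$ implies
\begin{equation}\label{apriori}
\cE(t)+\int_0^t(\cD+\cD_1+\cS)\dd\tau\le C\cE(0),\qquad 0\le t\le T.
\end{equation}
\end{proposition}

In the next two subsections we assume $\cE\le\delta^2$. Constants do not depend on $\delta$ or $T$, and differential inequalities are meant in integrated form. Since $\kappa\ge c$, Lemma \ref{lemX} and \eqref{ell} give
\begin{equation}\label{basic}
\|r\|+\|r\|_\infty+\|\ell_z\|+|\dot X|\le C\delta,\qquad \dot X^2+\int|\bV'|(r^2+\ell_z^2)\le C\cD.
\end{equation}
Since $g$ and $1/\kappa$ are Lipschitz, the identity $\sigma v_z=(f+g(v))/\kappa$ also gives
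\begin{equation}\label{vz}
|v_z|\le C(|f|+|r|+|\bV'|).
\end{equation}

\subsection{Basic energy estimates}
Put
\[
a=\frac1{h'(\bV)},\qquad \cF=\frac{m^2+an^2}2,\qquad \Theta=ah'(v)-1=O(|r|).
\]
By \eqref{p}, $a_z\le-c|\bV'|$.

\begin{lemma}\label{lem1}
For a fixed small $\varepsilon>0$, the weight $W=1+\varepsilon\theta$ satisfies
\[
\ddt\int W\cF+c\cD\le\int W\Theta nm_z.
\]
\end{lemma}
\begin{proof}
By \eqref{mn},
\[
\cF_t+(\sigma\cF-mn-\kappa mm_z)_z+\kappa m_z^2=\frac{\sigma-\dot X}2a_zn^2+\Theta nm_z.
\]
We multiply by $W$ and integrate. For the part $\frac12\int m^2$ we use \eqref{men}. The other parts involve only the transport equation for $n$, and the equation for $m$ on the support of $\theta$, where $\kappa$ is bounded. We obtain
\begin{multline*}
\ddt\int W\cF+\int\kappa m_z^2+c\int|\bV'|n^2+\varepsilon\int|\theta_z|\big((\sigma-\dot X)\cF-mn\big)\\
\le\varepsilon\int|\theta_z|\kappa|mm_z|+\int W\Theta nm_z.
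\end{multline*}
On the support of $\theta_z$ we have $\sigma^2-h'(\bV)=g'(\bV)\ge c$. Hence $(\sigma-\dot X)\cF-mn\ge cm^2$ there. The first term on the right is at most $\frac12\int\kappa m_z^2+C\varepsilon^2\int|\theta_z|m^2$, and is absorbed for small $\varepsilon$.

It remains to control $\int|\bV'|m^2$. The function $|\theta_z|$ is a probability density supported at bounded distance from $X$, so $m(X)^2\le C\int|\theta_z|m^2+C\|m_z\|^2$. Moreover,
\[
m(z)^2\le2m(X)^2+2\Big|\int_X^z\frac1\kappa\Big|\int\kappa m_z^2,
\]
and Fubini's theorem gives
\[
\int|\bV'|\Big|\int_X^z\frac1\kappa\Big|\dd z=\int_{-\infty}^X\frac{v_--\bV}\kappa+\int_X^\infty\frac{\bV-v_+}\kappa\le C.
\]
The last bound follows from Lemma \ref{lemV}. When $v_+=0$ we also use $\bV v^{1+\alpha}\le C(\bV^{2+\alpha}+r^2)$.
\end{proof}

We split the remaining term as $\mathcal R_1+\mathcal R_2$, where
\[
\mathcal R_1=\int\omega W\Theta nm_z,\qquad \mathcal R_2=\int(1-\omega)W\Theta nm_z.
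\]

\begin{lemma}\label{lem2}
There are functionals $P,Q$ with $|P|\le C\cE$ and $|Q|\le C\delta\cE$ such that
\[
P'+c\cD_1\le C\cD,\qquad |\mathcal R_1-Q'|\le C\delta(\cD+\cD_1).
\]
\end{lemma}
\begin{proof}
On the support of $\omega$ we have $\kappa\asymp1$ and $r_z=\ell_z/\kappa+O(|\bV'||r|)$. By \eqref{basic}, it follows that
\begin{equation}\label{rsup}
\|\omega r^2\|_\infty\le\int|(\omega r^2)_z|\le C\delta(\cD+\cD_1)^{1/2}.
\end{equation}
By \eqref{ell}, $n=\sigma\ell_z-\sigma m-\Gamma$. Therefore
\[
r_t=m_z+\dot X\bV',\qquad m_t=(\sigma\ell_z+\kappa m_z-\Gamma-2\sigma m)_z.
\]
Let $k$ be the product of $\omega$ and a fixed $C^1$ function of $\bV$. For $j=1,2$ define
\[
P_j[k]=\int k\Big(r^jm+\frac{2\sigma}{j+1}r^{j+1}\Big).
\]
In its derivative the terms $2\sigma kr^jm_z$ cancel. The terms containing $\dot X$ are bounded by $C|\dot X|\int|\bV'||r|^{j-1}(|m|+|r|)\le C\delta^{j-1}\cD$. Thus
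\[
P_j[k]'=j\int kr^{j-1}mm_z+\int(kr^j)_z(\Gamma-\sigma\ell_z-\kappa m_z)+O(\delta^{j-1}\cD).
\]
The function $kr^{j-1}\Gamma r_z$ differs from the $z$--derivative of $k\int_0^r\tau^{j-1}[g(\bV+\tau)-g(\bV)]\dd\tau$ by $O(|\bV'||r|^{j+1})$. Using $|k_z|\le C|\bV'|$ and \eqref{basic}, we get
\begin{equation}\label{Pj}
P_j[k]'=j\int kr^{j-1}\Big(mm_z-\frac\sigma\kappa\ell_z^2-\ell_zm_z\Big)+O(\delta^{j-1}\cD).
\end{equation}
Since $\int\omega mm_z=-\frac12\int\omega_zm^2=O(\cD)$, the first assertion holds with $P=P_1[\omega]$.

Now take $k=\omega Wh''(\bV)/h'(\bV)$. By Taylor's formula,
\[
\mathcal R_1=\int kr\big(\sigma\ell_z-\sigma m-g'(\bV)r\big)m_z+O\Big(\int\omega r^2(|n|+|r|)|m_z|\Big).
\]
The error is $O(\delta(\cD+\cD_1))$ by \eqref{rsup}, and so is the term containing $\ell_z$ by \eqref{basic}. By \eqref{Pj} with $j=2$ and the equation for $r_t$, the other two terms equal $Q'+O(\delta(\cD+\cD_1))$, where
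\[
Q=-\frac\sigma2P_2[k]-\frac13\int kg'(\bV)r^3.
\]
The bounds on $|P|$ and $|Q|$ follow from \eqref{rbound}.
\end{proof}

\subsection{Interaction estimates near the singular state}
If $v_+>0$, then $\mathcal R_2=\cS=0$. So let $v_+=0$. On the set $\Omega=\{\zeta>0\}$ we have $\bV<r\le C\delta$ and $\zeta\le r$. Hence $\Omega\subset(X,\infty)$, and by \eqref{tail} the following hold on $\Omega$:
\begin{equation}\label{Om}
g'(v)\le-c,\qquad \kappa\,\bV'^2\le C\bV|\bV'|,\qquad \kappa\zeta^{1+\alpha}\le\mu,\qquad \zeta/\kappa\le C(\zeta^{2+\alpha}+|\bV'|).
\end{equation}

The singularity of $\kappa$ improves the Sobolev inequality for $m$. Indeed, $1/\kappa\le C(\bV^{1+\alpha}+|r|)$ is bounded in $L^2(X,\infty)$, so
\[
\sup_{z\ge X}|m|^{3/2}\le\frac32\int_X^\infty|m|^{1/2}|m_z|\le C\Big(\int_X^\infty\frac{|m|}\kappa\Big)^{1/2}\cD^{1/2}\le C\cD^{1/2}.
\]
From this chain of inequalities and H\"older's inequality,
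\begin{equation}\label{gain}
\sup_{z\ge X}m^2+\int_X^\infty|mm_z|\le C\cD^{2/3},\qquad
\int\zeta^{3+\alpha}\le\cS_1^{1/3}\Big(\int\zeta^{2+\alpha}\Big)^{2/3}\le C\delta\cS_1^{1/3}.
\end{equation}
Young's inequality, \eqref{basic} and the last bound in \eqref{Om} now give
\begin{equation}\label{zm}
\int\zeta^{3+\alpha}m^2\le C\delta(\cD+\cS),\qquad \int\frac{\zeta^4}\kappa\le C(\cD+\cS),\qquad \int\frac{\zeta^4m^2}\kappa\le C\delta^2(\cD+\cS).
\end{equation}

\begin{lemma}\label{lem3}
We have $|\mathcal R_2|\le C\cD^{1/2}(\delta\cD+\cS)^{1/2}$.
\end{lemma}
\begin{proof}
It suffices to bound $\int(1-\omega)r^2n^2/\kappa$ by $C(\delta\cD+\cS)$. Where $\omega<1$ and $v\le3\bV$, \eqref{tail} gives $r^2/\kappa\le C|r|\bV^{2+\alpha}\le C\delta|\bV'|$. Where $v>3\bV$ we have $r\le v\le3\zeta$. There the identity $n=\sigma\kappa v_z-g(v)-\sigma m$ yields
\[
r^2n^2/\kappa\le C\big(\zeta^2\kappa v_z^2+\zeta^{5+\alpha}+\zeta^{3+\alpha}m^2\big).
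\]
We conclude by \eqref{zm}.
\end{proof}

\begin{lemma}[Interaction estimate]\label{lem4}
There is a functional $J$ with $|J|\le C\delta\cE$ and $J'+c\cS\le C\delta\cD$.
\end{lemma}
\begin{proof}
Define
\[
\varphi(z,t)=\int_{-\infty}^z\zeta^{3+\alpha},\qquad J_1=\int\varphi(\zeta m+\sigma\zeta^2),\qquad J_2=\int\Big(\zeta^3m+\frac\sigma2\zeta^4\Big).
\]
Then $\|\varphi\|_\infty\le C\delta$ and $|J_1|+|J_2|\le C\delta\cE$. We use the equation
\[
m_t=(\kappa u_z-g(v)-2\sigma m)_z,\qquad u_z=\sigma v_z+m_z,
\]
together with $\zeta_t=m_z+2\dot X\bV'$ and $\zeta_z=v_z-2\bV'$ on $\Omega$.

Testing this equation with $\varphi\zeta$ or $\zeta^3$ is legitimate. Indeed, on $\Omega$ we have $\kappa\le\kappa(\bV)\le C(1+z-X)$ and $\kappa|v_z|\le C(|f|+|r|)$. Hence $\kappa\zeta_zu_z$ is integrable, and a cut--off at distance $L$ produces an error $O(L^{-1/2}(1+\cD^{1/2}))$, which vanishes as $L\to\infty$.

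We need two pointwise inequalities. First, by \eqref{Om},
\begin{equation}\label{pt1}
\kappa\zeta_zu_z\ge\frac\sigma2\kappa v_z^2-C\kappa m_z^2-C\bV|\bV'|\qquad\text{on }\Omega.
\end{equation}
Second, let $Z_j=-\int_0^\zeta\tau^jg'(\tau+2\bV)\dd\tau\ge c\zeta^{j+1}$. Since $\bV'<0$, $g''>0$, and $g'(v)<0$ on $\Omega$,
\begin{equation}\label{pt2}
\partial_zZ_j=-\zeta^jg(v)_z+2\bV'\Big(\zeta^jg'(v)-\int_0^\zeta\tau^jg''(\tau+2\bV)\dd\tau\Big)\ge-\zeta^jg(v)_z.
\end{equation}

For $J_2$ we compute
\[
J_2'=3\int\zeta^2mm_z+2\dot X\int\bV'(3\zeta^2m+2\sigma\zeta^3)-\int\zeta^3g(v)_z-3\int\zeta^2\kappa\zeta_zu_z.
\]
We estimate the four terms by \eqref{zm}, \eqref{basic}, \eqref{pt2} and \eqref{pt1}, respectively. Since $\bV\le C\delta$ on $\Omega$, this gives
\begin{equation}\label{J2}
J_2'+c\cS_2\le C\delta(\cD+\cS).
\end{equation}

For $J_1$ we compute
\begin{align*}
J_1'={}&\int\varphi_t(\zeta m+\sigma\zeta^2)+\int_\Omega\varphi\big[mm_z+2\dot X\bV'(m+2\sigma\zeta)\big]\\
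&-\int\varphi\zeta g(v)_z-\int\varphi\kappa\zeta_zu_z-\int\zeta^{4+\alpha}\kappa u_z=:\sum_{i=1}^5I_i.
\end{align*}
By \eqref{zm} and \eqref{basic},
\[
\|\varphi_t\|_\infty\le C\int\zeta^2(|m_z|+|\dot X||\bV'|)\le C(\cD+\cS),
\]
so $|I_1|\le C\delta^2(\cD+\cS)$. By \eqref{gain} and \eqref{basic},
\[
|I_2|\le C\delta\cS_1^{1/3}\cD^{2/3}+C\delta\cD\le C\delta(\cD+\cS).
\]
By \eqref{pt2}, $I_3\le-\int\varphi_zZ_1\le-c\cS_1$. For any $\eta>0$, \eqref{pt1} gives
\[
I_4\le C\delta\cD+C\int\varphi\bV|\bV'|=C\delta\cD+\frac C2\int\zeta^{3+\alpha}\bV^2\le\eta\cS_1+C_\eta\delta\cD.
\]
In the last step we applied Young's inequality to $\zeta^\alpha\bV^2$ and used $\int\zeta^3\bV^{2+\alpha}\le C\delta\cD$. Finally, $\kappa\zeta^{1+\alpha}\le\mu$ gives
\[
|I_5|\le C\cS_1^{1/2}\Big(\int\zeta^2\kappa u_z^2\Big)^{1/2}\le\eta\cS_1+C_\eta(\cS_2+\delta^2\cD).
\]
Fixing $\eta$ small, we obtain $J_1'+c\cS_1\le C\cS_2+C\delta(\cD+\cS)$. In view of \eqref{J2}, the functional $J=J_1+C_1J_2$ has the required properties for a large fixed $C_1$ and small $\delta$.
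\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Put $J=0$ if $v_+>0$, and let
\[
\mathcal L=\int W\cF-Q+\eta P+\eta^{-1}J.
\]
By Lemmas \ref{lem1}--\ref{lem4} and Young's inequality,
\[
\mathcal L'+c\cD+c\eta\cD_1+c\eta^{-1}\cS\le C(\eta+\delta+\delta\eta^{-1})\cD+C\delta\cD_1+C\cS.
\]
Choose $\eta$ small and then $\delta$ small. Then $\mathcal L\asymp\cE$ and $\mathcal L'+c(\cD+\cD_1+\cS)\le0$.
\end{proof}

\subsection{Global existence and convergence}
\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: global bounds.} We have $K(v_0)_x=K(V)'+(u_0-U)-(b_0-B)$, so $K(v_0)$ has a modulus of continuity independent of the data. If $v_0$ took the value $2v_-$, or the value $v_+/2>0$, then $|v_0-V|\ge c$ would hold on an interval of fixed length. This is impossible for small $\delta_0$. Hence the data are not affected by the modification, and $\cE(0)\le CN_0^2$.

Take the solution given by Proposition \ref{propE}. As long as $\cE\le\delta^2$, Proposition \ref{propA} gives $\cE\le CN_0^2\le\delta^2/2$. By \eqref{growth}, this persists for all time. Thus \eqref{apriori} holds globally, and we have a solution of \eqref{NS}. Its uniqueness is shown in Appendix~\ref{app}.

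Since $u-\bar U=m+\sigma r$ and $\sigma(b-\bar B)=h(v)-h(\bV)-n$, estimate \eqref{orb} follows from \eqref{rbound}, \eqref{basic} and \eqref{apriori}. For the bound on $X(0)$ we use $c\min\{1,|X(0)|\}\le\|V(\cdot-X(0))-V\|\le CN_0$.

\emph{Step 2: convergence of $v$.} Put $\Sigma=\cD+\cD_1+\cS\in L^1(0,\infty)$. We have $\int|r|^{6+\alpha}\le C\Sigma$. Where $\omega\ge1/2$ this follows from \eqref{rsup}. Elsewhere it follows from $|r|\le\bV+\zeta$, which implies $|r|^{6+\alpha}\le C(\zeta^{5+\alpha}+|\bV'|r^2)$. Also,
\[
\|r(t)-r(t')\|\le C\int_{t-1}^t\cD^{1/2}\dd\tau\to0\qquad(t-1\le t'\le t,\ t\to\infty).
\]
We choose $t'$ with $\Sigma(t')\to0$. Since $r$ is bounded in $H^1$ by \eqref{vz}, interpolation gives $\|r(t)\|_\infty\to0$.

\emph{Step 3: convergence of $u$.} We use De Giorgi's truncation method in the variables $(x,t)$. Fix $\eta>0$, and let $\tau>0$ be small in terms of $\eta$. Since $\|m\|_\infty^4\le C\cD$, for each large $t$ there is $t_0\in(t-\tau,t)$ with $\|(u-\bar U)(t_0)\|_\infty\le\eta$. Put $Y(x)=\max\{\bar U(x,t_0),\eta\}$ and $q=u-Y$. Then $|q(t_0)|\le2\eta$ and
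\[
q_t=(\kappa q_x+F)_x,\qquad F=h(v)+\kappa Y'.
\]
By Step 2, $\sigma v\ge\eta/2$ on the support of $Y'$ at all times in $[t_0,t+\tau]$, if $t$ is large. Hence $|F|\le C_\eta$.

For $k\ge2\eta$ let $q_k=\max\{|q|-k,0\}$, and let $E(k)$ be the measure of the set $\{|q|\ge k\}$ in $\R\times(t_0,t)$. On this set $|u-\bar U(\cdot,t_0)|\ge\eta$, so $E(2\eta)\le C_\eta\tau$ by \eqref{orb}. Testing with $q_k\operatorname{sgn}q$ and using $\kappa\ge c$, we get
\begin{equation}\label{DG}
\sup_{[t_0,t]}\|q_k\|^2+\int_{t_0}^t\|\partial_xq_k\|^2\le C_\eta E(k).
\end{equation}
To justify this, use first the forward time average $u^\epsilon$ of $u$ over a length $\epsilon$. It solves the same equation, with $h(v)$ averaged and $\kappa$ replaced by a difference quotient of $K$. Since $u^\epsilon_x=(v(\cdot+\epsilon)-v)/\epsilon$, we have $u^\epsilon-U\in C([t_0,t];H^1)$. So the truncations have compact support. We then let $\epsilon\to0$, using right continuity in $L^2$.

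For $l>k\ge2\eta$, the inequality $\int q_k^6\le C\|q_k\|^4\|\partial_xq_k\|^2$ and \eqref{DG} give $(l-k)^6E(l)\le C_\eta E(k)^3$. By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, a nonincreasing function with this property vanishes at $2\eta+C_\eta E(2\eta)^{1/3}$. With \eqref{DG} we conclude that
\[
\limsup_{t\to\infty}\|(u-\bar U)(t)\|_\infty\le3\eta+C_\eta\tau^{1/3}.
\]
Let $\tau\to0$ and then $\eta\to0$. Finally, $|\dot X|\le C\|m\|_\infty\to0$ by \eqref{rbound}. This proves \eqref{conv}.
\end{proof}

\section{Asymptotic shift and decay rate}\label{sec4}
In this section $\alpha=0$, $v_+=0$, and \eqref{loc} holds. Lemma \ref{lemW} gives the unique solution $(A,X_\infty)$ of \eqref{mass}. Constants may now depend on the solution, and $o(1)$ refers to $t\to\infty$. From Section~\ref{sec3} we know that
\begin{equation}\label{known}
\|r\|_\infty+|\dot X|=o(1),\qquad X=o(t),\qquad \cD+\cS\in L^1(0,\infty),\qquad |\ell|\le C(1+|z-X|)^{1/2}.
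\end{equation}
The functions $(\hat\phi,\hat\psi)=(\phi_0,\psi_0)+\int_0^t(m,n)\dd\tau$ are primitives of $(v-V,b-B)$, and they satisfy \eqref{loc} at each time.

\subsection{Estimates ahead of the shock}
Put
\[
\phi_-=\hat\phi+\int_{-\infty}^z(V-v_-),\qquad \psi_-=\hat\psi+\int_{-\infty}^z(B-u_-).
\]
These need not be small initially, but both characteristic families carry them into the shock.

\begin{lemma}\label{lemL}
We have $\displaystyle\lim_{L\to\infty}\limsup_{T\to\infty}\sup_{z\le X(T)-L}|\psi_-(z,T)|=0$.
\end{lemma}
\begin{proof}
Let $r_-=v-v_-=\partial_z\phi_-$ and $\ell_-=\mu\log(v/v_-)$. Then
\[
D\phi_-=(\psi_-+\ell_-)_z,\qquad D\psi_-=h(v)-h(v_-).
\]
Hence $e=\frac12(\phi_-^2+\psi_-^2/h'(v_-))$ satisfies
\[
De=(\phi_-\psi_-+\phi_-\ell_-)_z-r_-\ell_-+O(|\psi_-|r_-^2).
\]
For small $\epsilon>0$ we use the weight
\[
\varpi=\frac1{1+\exp(\epsilon(z-Z(t)))},\qquad Z(t)=X(T)-L-\epsilon(T-t).
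\]
It satisfies $D\varpi=-(\sigma-\epsilon)|\varpi_z|$ and $\varpi=\varpi^2+|\varpi_z|/\epsilon$. Since $h'(v_-)<\sigma^2$, we have $(\sigma-\epsilon)e-\phi_-\psi_-\ge ce$. This produces the good term $c\int|\varpi_z|e$. We use it, with Young's inequality, on $|\varpi_z||\phi_-\ell_-|$ and $\epsilon^{-1}|\varpi_z||\psi_-|r_-^2$. The result is
\begin{equation}\label{left}
\ddt\int\varpi e+c\int\varpi r_-^2\le C\int\varpi\big(\epsilon\ell_-^2+\epsilon^{-1}r_-^4+\|\varpi\psi_-\|_\infty r_-^2\big),
\end{equation}
with $c,C$ independent of $\epsilon$.

Fix $\epsilon$ small. Choose $L_0,T_0$ so that, for $t\ge T_0$, we have $|\dot X|\le\epsilon/2$, and $|r_-|\le\epsilon$ for $z\le X-L_0$. Then $X-Z\ge L+\epsilon(T-t)/2$ on $[T_0,T]$. As long as $\|\varpi\psi_-\|_\infty\le\epsilon$, the part $z\le X-L_0$ of the right side of \eqref{left} is absorbed. On the rest, $\ell_-^2\le C(1+|z-X|)$ by \eqref{known} and \eqref{tail}, so its contribution is at most $C\exp(-\epsilon(X-Z))$. Therefore
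\[
\mathcal I(t):=\int\varpi e\le\mathcal I(T_0)+C\exp(-\epsilon L),
\]
with $C$ independent of $L$ and $T$.

As $T\to\infty$ we have $Z(T_0)\to-\infty$, so $\mathcal I(T_0)\to0$ by dominated convergence. Also $\|\varpi(b-u_-)\|\le C$, because $Z\le X$. Hence $\|\varpi\psi_-\|_\infty^2\le C(\mathcal I+\mathcal I^{1/2})$. For large $L$ and $T$, a continuity argument now extends these bounds up to $t=T$. Since $\varpi\ge1/2$ for $z\le Z$, the lemma follows.
\end{proof}

\subsection{Modulated anti--derivative estimates}
Put $\xi=X-X_\infty$ and $y=x/t=z/t-\sigma$. With $\Phi,\Psi,H$ as in Section~\ref{sec2}, define
\begin{align*}
\phi&=\hat\phi-\int_{-\infty}^z(\bV-V)-\Phi(y)+\xi(v_--\bV),\\
\psi&=\hat\psi-\int_{-\infty}^z(\bar B-B)-\Psi(y)+\xi(u_--\bar B).
\end{align*}
Their limits at $+\infty$ are $M_v-v_-X_\infty-\Phi(+\infty)$ and $M_b-\sigma v_-X_\infty-\Psi(+\infty)$. Both vanish, by \eqref{mass} and \eqref{wave}. Since $V,B=O(1/z)$ at $+\infty$, it follows that $\phi,\psi\in H^1$ for all $t>0$. Set
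\[
\rho=\frac{R_A(y)}t,\qquad \tilde v=\bV+\rho,\qquad w=v-\tilde v,\qquad \Lambda=\ell-H(y)-\xi\kappa(\bV)\bV'.
\]
Then $\phi_z=w-\xi\bV'$, and
\[
\phi_t=m-\partial_t\Phi(y)+\xi\dot X\bV',\qquad \psi_t=n-\partial_t\Psi(y)+\xi\dot X\bar B'.
\]
By \eqref{wave}, $D\Phi(y)=(\Psi(y)+H(y))_z$ and $D\Psi(y)=c_0^2\rho$. Using also $\sigma V'-B'=(\kappa(V)V')'$ and $\sigma B'=h'(V)V'$, we find
\begin{equation}\label{anti}
D\phi=\psi_z+\Lambda_z+\xi\dot X\bV',\qquad D\psi=h'(\bV)\phi_z+e_2+\xi\dot X\bar B',
\end{equation}
where $e_2=h(v)-h(\bV)-h'(\bV)r+(h'(\bV)-c_0^2)\rho$.

From now on $t$ is large. The wave $\rho$ is supported in $z\ge\sigma t$. There Lemma \ref{lemV} gives $\bV\le C/t$ and
\[
\frac\rho{\bV}=\frac{R_A}{F_0}+O\Big(|R_A|\,\frac{|X|+\log z}t\Big).
\]
The function $F_A/F_0$ is bounded above and away from zero, and $X=o(t)$. Hence $\tilde v\asymp\bV$ on $\R$. With $\lambda=\mu\log(v/\tilde v)$ we can therefore write
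\begin{equation}\label{err}
\begin{gathered}
\Lambda=\lambda+e_1-\xi\kappa(\bV)\bV',\qquad |e_1|\le C\,\frac{|\xi|+\log t}t\,e^{-y/(2\nu)}\mathbf 1_{\{y>0\}},\\
|e_2|\le C\Big(w^2+\frac{|\rho|}t\Big).
\end{gathered}
\end{equation}
Define
\[
N=\frac12\int(\phi^2+a\psi^2),\qquad \cG=\int w\lambda.
\]
We have $\|w\|_\infty=o(1)$ and $w\lambda\ge\mu w^2/\max\{v,\tilde v\}$, so $\|w\|^2\le C\cG$. By \eqref{orth},
\begin{equation}\label{xi}
\xi\int\chi V'=-\int\chi(z-X)\phi_z,\qquad\text{and hence}\qquad \xi^2\le CN.
\end{equation}

\begin{lemma}\label{lemD}
For large $t$, $\displaystyle-\int\phi\Lambda_z\ge c(\cG+\xi^2)-Ct^{-3/2}$.
\end{lemma}
\begin{proof}
Let $L\ge1$. On $z\le X+L$ we have, for large $t$, $\rho=e_1=0$ and $\lambda=(1+o(1))\kappa(\bV)w$. Thus $\Lambda=\kappa(\bV)\phi_z+o(1)w$ there. By \eqref{xi} and $\int\kappa(V)V'^2<\infty$,
\[
\xi^2+\int_{-\infty}^{X+L}\kappa(\bV)w^2\le C\int_{-\infty}^{X+L}\kappa(\bV)\phi_z^2.
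\]
Consequently there is $c_1>0$, independent of $L$, such that for large $t$
\begin{equation}\label{D1}
\int_{-\infty}^{X+L}\phi_z\Lambda\ge c_1\Big(\xi^2+\int_{-\infty}^{X+L}w\lambda\Big).
\end{equation}

On $z\ge X+L$ put $d=|\xi|\bV+|e_1|$ and $q=|w|+\tilde v|\lambda|$. If $1/2\le v/\tilde v\le2$, then $q\le C\tilde v$ and $q^2\le C\tilde vw\lambda$. Otherwise $q\le Cw\lambda$. In both cases,
\[
q^2\le Cw\lambda(\tilde v+q),\qquad q\le C(\tilde v+w\lambda).
\]
Also $q\le C$, by \eqref{known} and \eqref{tail}. Since $|\phi_z-w|\le C\bV d$ and $|\Lambda-\lambda|\le Cd$, we obtain
\begin{align*}
\phi_z\Lambda&\ge w\lambda-Cdq-C\bV d^2\ge\tfrac34w\lambda-Cd^2(\tilde v+q)\\
&\ge\tfrac34w\lambda-C\xi^2\bV^2-Ce_1^2(\bV+w\lambda).
\end{align*}
By \eqref{err}, $\|e_1\|_\infty=o(1)$ and $\int e_1^2\bV\le C(\xi^2+\log^2t)/t^2$. Therefore
\[
\int_{X+L}^\infty\phi_z\Lambda\ge\frac12\int_{X+L}^\infty w\lambda-\Big(\frac CL+o(1)\Big)\xi^2-Ct^{-3/2}.
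\]
Fix $L$ large and add \eqref{D1}. These bounds also show that the negative part of $\phi_z\Lambda$ is integrable. So Lemma \ref{lemI} justifies the integration by parts.
\end{proof}

\begin{lemma}\label{lemN}
For every $\eta>0$ and all sufficiently large $t$,
\[
\int|\psi|w^2\le C\eta\Big(\cG+\xi^2+\int|\bV'|\psi^2\Big)+C_\eta\cS N,
\]
where $C$ is independent of $\eta$.
\end{lemma}
\begin{proof}
For $z\le X$, Lemma \ref{lemV} gives $|\psi-\psi_-|\le C(1+|\xi|)|\bV'|$. By Lemma \ref{lemL}, we can fix $L$ so that, for large $t$,
\[
\int_{-\infty}^{X-L}|\psi|w^2\le\eta\cG+C|\xi|\,\|w\|_\infty\|w\|\le\eta\cG+o(1)(\xi^2+\cG).
\]

Fix $k\ge3$ with $\tilde v\le k\bV/2$. Where $z\ge X-L$ and $v\le k\bV$, we have $|w|\le C\bV$ and $w^2\le C\bV w\lambda$. So by \eqref{tail},
\[
|\psi|w^2\le\eta w\lambda+C_\eta\bV w^2\psi^2\le\eta w\lambda+o(1)|\bV'|\psi^2.
\]

The remaining set $\{v>k\bV\}$ lies in $(X,\infty)$. On it $w\asymp\zeta\le Cw\lambda$, so $\int_{\{v>k\bV\}}w^2\le C\cG^{3/4}\cS^{1/4}$ by H\"older's inequality. The function $\psi+\xi\bar B$ has derivative $b-\bar B-\Psi'(y)/t$, which is bounded in $L^2$. By \eqref{xi}, its norm in $L^2(X,\infty)$ is at most $CN^{1/2}$. Hence $|\psi+\xi\bar B|\le CN^{1/4}$ for $z\ge X$, and
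\[
\int_{\{v>k\bV\}}|\psi|w^2\le C\cG^{3/4}(\cS N)^{1/4}+C|\xi|\,\|w\|_\infty\|w\|\le\eta\cG+C_\eta\cS N+o(1)(\xi^2+\cG).\qedhere
\]
\end{proof}

\subsection{Convergence of the shift}
\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{anti},
\[
N'=\int\phi\Lambda_z+\frac{\sigma-\dot X}2\int a_z\psi^2+\int a\psi e_2+\xi\dot X\int(\bV'\phi+a\bar B'\psi).
\]
The last term is at most $\eta\xi^2+C_\eta\cD N$. Since $\|\rho\|=t^{-1/2}\|R_A\|$, the third term is at most $C\int|\psi|w^2+Ct^{-3/2}N^{1/2}$. Lemmas \ref{lemD} and \ref{lemN}, with $\eta$ small, now give
\[
N'+c(\cG+\xi^2)\le C(\cD+\cS+t^{-3/2})(1+N)\qquad\text{for }t\ge T_1,
\]
for some $T_1$. By \eqref{known} and Gronwall's inequality,
\begin{equation}\label{Nb}
\sup_{t\ge T_1}N+\int_{T_1}^\infty(\|w\|^2+\xi^2)\dd t<\infty.
\end{equation}
Since also $\dot\xi\in L^2$, we get $\xi\to0$. Then \eqref{fixed} follows from \eqref{conv}.

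As $\|\bV-V_\infty\|\le C|\xi|$, \eqref{Nb} gives the first part of \eqref{rate}. The second part follows from the first, because $\int_T^{2T}\|\rho\|^2\dd t=\|R_A\|^2\log2$.

Finally, $v-V_\infty=\rho+\phi_z+\xi\bV'+(\bV-V_\infty)$. For $\vartheta\in C_c^\infty(0,\infty)$ this gives
\[
\int(v-V_\infty)\,\vartheta(x/t)\dd x=\int_0^\infty R_A\vartheta\dd y+O\big(t^{-1/2}\|\phi\|+|\xi|\big)\to\int_0^\infty R_A\vartheta\dd y.
\]
The left side is bounded both by $Ct\|v-V_\infty\|_\infty$ and by $Ct^{-1/2}\|(v-V_\infty)/V_\infty\|$. If $M_b\ne\sigma M_v$, then $A\ne0$, and we can choose $\vartheta$ so that the limit is nonzero. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $t$, the map $u_0\mapsto\int_0^tm\dd\tau$ is continuous in $L^2$, by \eqref{diff} below. Hence the function $G(\cdot,t)$ in the proof of Lemma \ref{lemX} depends continuously on $u_0$ in the uniform norm, and so does its unique simple zero $X(t)$. The sets $\{u_0:\sup_t|X(t)|\le k\}$ are therefore closed in the ball.

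Every open subset of the ball contains data with $u_0-U\in C_c^\infty$ and $M_b=\int(u_0-U)$ arbitrarily large. For these data $M_v=0$, and $X_\infty\to\infty$ as $M_b\to\infty$ by \eqref{mass} and Lemma \ref{lemW}. So the closed sets above have empty interior. Baire's theorem and \eqref{conv} complete the proof.
\end{proof}

\appendix
\section{Existence and uniqueness in the energy space}\label{app}
We prove Proposition \ref{propE} by the classical method of monotone operators. We look for $(v,b)=(v_0+\phi_z,b_0+\psi_z)$, where $\phi=\psi=0$ at $t=0$ and
\begin{equation}\label{pot}
\begin{cases}
D\phi=m_0+\psi_z+\big(K(v_0+\phi_z)-K(v_0)\big)_z,\\
D\psi=n_0+h(v_0+\phi_z)-h(v_0).
\end{cases}
\end{equation}
Here $m_0,n_0\in L^2$ are the initial fluxes. These equations say that $(\phi_t,\psi_t)=(m,n)$. Conversely, any solution gives a solution $(\phi,\psi)=\int_0^t(m,n)\dd\tau$ of \eqref{pot}.

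\subsection{Uniqueness}
\begin{lemma}\label{lemI}
Let $\phi\in H^1$ and $\Lambda_z\in L^2$, and let the negative part of $\phi_z\Lambda$ be integrable. Then $\phi_z\Lambda\in L^1$ and $\int\phi\Lambda_z=-\int\phi_z\Lambda$.
\end{lemma}
\begin{proof}
We have $\Lambda=O(|z|^{1/2})$ and $\liminf_{z\to\pm\infty}|z|\phi^2=0$. So the boundary terms vanish along suitable sequences, and monotone convergence applies.
\end{proof}

Let $(\tilde\phi,\tilde\psi)$ be the difference of two solutions of \eqref{pot} with the same $v_0$. Let $(\tilde m_0,\tilde n_0)$ be the difference of their source terms. On the range of the solutions, $h$ is Lipschitz and $K'\ge\kappa_*>0$. As in the uniqueness proof of \cite{ZLLLM}, we test with $(\tilde\phi,\tilde\psi)$. Lemma \ref{lemI} and Young's inequality give
\begin{equation}\label{diff}
\frac12\ddt\|(\tilde\phi,\tilde\psi)\|^2+\frac{\kappa_*}2\|\tilde\phi_z\|^2\le C_0\|(\tilde\phi,\tilde\psi)\|^2+\|(\tilde m_0,\tilde n_0)\|\,\|(\tilde\phi,\tilde\psi)\|.
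\end{equation}
This proves uniqueness, both for \eqref{NS} and for the modified system.

\subsection{Approximation and the singular limit}
From now on $h,\kappa,K$ are the modified functions. If $v_+=0$, let $K_j=K$ on $[1/j,\infty)$, extended affinely to a $C^1$ function on $\R$. If $v_+>0$, let $K_j=K$. Consider \eqref{pot} with $K_j$ in place of $K$, and with the same $m_0,n_0$.

The operator $\phi\mapsto\sigma\phi_z-(K_j(v_0+\phi_z)-K_j(v_0))_z$ is Lipschitz from $H^1$ to $H^{-1}$, and it is strongly monotone after adding the identity. For such operators, the Cauchy problem with a source in $L^2(0,T;H^{-1})$ has a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$; see \cite[Chapter 2, Section 1]{Lions}. Thus, given $\psi\in C([0,T];L^2)$, the first equation determines $\phi$. The second equation then determines a new $\psi$ by integration along characteristics. This map has Lipschitz constant at most $CT$ on $C([0,T];L^2)$. Iterating its fixed point in time gives a global solution $(\phi^j,\psi^j)$.

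Estimate \eqref{diff} holds for this problem, with constants independent of $j$. Comparison with the zero solution, which has zero sources, gives $\|(\phi^j,\psi^j)(\epsilon)\|\le\epsilon e^{C_0\epsilon}\cE(0)^{1/2}$. We then compare $(\phi^j,\psi^j)$ with its translate in time by $\epsilon$, and let $\epsilon\to0$. This yields, for almost every $t$,
\begin{equation}\label{Lip}
\|(\phi^j_t,\psi^j_t)(t)\|^2+\kappa_*\int_0^t\|\phi^j_{zt}\|^2\dd\tau\le e^{2C_0t}\cE(0).
\end{equation}
So $v_j-v_0:=\phi^j_z$ is bounded in $H^1(0,T;L^2)$. By the two equations, $\psi^j_z$ and $(K_j(v_j)-K_j(v_0))_z$ are bounded in $L^\infty(0,T;L^2)$.

Since $\|v_j-V\|\le C_T$, a fixed interval $[-L,0]$ contains, for each $t\le T$, a point where $|v_j-V|\le V(0)/2$. Hence $K_j(v_j)$ is bounded in $L^\infty(0,T;H^1_{\rm loc})$. If $v_+=0$, then $K(0+)=-\infty$ shows that $v_j$ is bounded away from zero on each compact set for large $j$. There $K_j(v_j)=K(v_j)$. Thus $v_j$ is locally equicontinuous, and a subsequence converges locally uniformly. Passing to the limit, we obtain a solution of \eqref{pot} that satisfies \eqref{Lip}. The bound \eqref{vz}, with $X=0$, shows that $v-V\in L^\infty(0,T;H^1)$. So $(v,u)$ is a solution of the modified system.

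\subsection{Time continuity and the energy inequality}
The pair $(m,n)$ is locally bounded in time with values in $L^2$, and continuous in the sense of distributions. It is therefore weakly continuous, and \eqref{Lip} gives $\cE(t)\le e^{2C_0t}\cE(0)$ for every $t$. Restarting at time $t_1$ and using uniqueness, we obtain \eqref{growth}. Together with weak continuity, this implies strong right continuity.

Finally, let $m^\epsilon,n^\epsilon,\ell^\epsilon$ be the forward difference quotients in time of $\phi,\psi,K(v)$. Then $Dm^\epsilon=n^\epsilon_z+\ell^\epsilon_z$ and $\ell^\epsilon=\kappa^\epsilon m^\epsilon_z$, where $0<\kappa^\epsilon\to\kappa(v)$ pointwise. Lemma \ref{lemI} gives
\[
\frac12\|m^\epsilon(t_2)\|^2+\int_{t_1}^{t_2}\!\!\int\kappa^\epsilon(m^\epsilon_z)^2=\frac12\|m^\epsilon(t_1)\|^2-\int_{t_1}^{t_2}\!\!\int n^\epsilon m^\epsilon_z.
\]
As $\epsilon\to0$, we have $m^\epsilon(t)\to m(t)$ in $L^2$ for every $t$, and $(m^\epsilon_z,n^\epsilon)\to(m_z,n)$ in $L^2(t_1,t_2;L^2)$. Fatou's lemma yields \eqref{men}. This proves Proposition \ref{propE}. \qed

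\end{document}
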